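\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An elementary proof of the connectedness of\\ random pullback attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scheutzow and Vorkastner showed that the pullback attractor of a pullback
continuous random dynamical system on a connected Polish space is almost surely
connected. Their proof uses a measurable selection theorem to obtain one nullset
outside of which all compact sets are attracted. We give a short proof of the same
theorem in which this step does not occur. The trajectories of a single realization
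of the system yield countably many deterministic compact sets, and only these need
to be attracted. The proof uses nothing beyond basic facts about metric spaces and
probability measures.
\end{abstract}

\section{Introduction}

The global attractor of a deterministic semigroup on a connected metric space is
connected if the trajectories are continuous in time, whereas it may be disconnected
if time is discrete. Both facts were shown by Gobbino and Sardella
\cite{Gobbino1997}. For random dynamical systems, the problem goes back to Crauel
and Flandoli \cite{Crauel1994}. Crauel \cite[Proposition 3.7]{Crauel2001} obtained
connectedness on spaces in which each compact set lies in a compact connected set.
Scheutzow and Vorkastner \cite[Theorem 3.4]{SV2018} then treated pullback continuous
systems on arbitrary connected Polish spaces. They also gave a counterexample for
weak attractors, where attraction holds only in probability.

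The difficulty in the random case is that each compact set is attracted outside its
own nullset. The deterministic argument, run for a fixed $\omega$, calls for compact
sets which depend on $\omega$. In \cite[Lemma 3.1]{SV2018} this is overcome by
showing that one nullset serves all compact sets. That lemma rests on a selection
theorem of Leese, applied in a space of convergent sequences, and on the stability
of the completed $\sigma$-algebra under the Souslin operation. We know of no other
proof of the theorem.

The aim of this note is to prove the theorem, under the same assumptions, without
such a lemma. We use the dynamics twice. First we freeze one realization $\omega_0$.
Its pullback trajectories join a dense set of points to the compact set
$A(\omega_0)$ by compact connected sets, and this is a property of the state space
in which no randomness is left. Since a compact metric space splits into two closed
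parts in only countably many ways, this property lets us fix in advance countably
many compact sets on which to test connectedness. Almost every realization $\omega$
attracts all of them.

Several ingredients are borrowed. Sorting initial points by the part of the
attractor which they approach is the idea of \cite[Theorem 3.1]{Gobbino1997}, and it
is also the basis of \cite{SV2018}. Tightness of random compact sets is
\cite[Proposition 2.15]{Crauel2002}, and it is combined with invariance in
\cite[Lemma 3.3]{SV2018} for the same purpose as here. Deterministic compact
connected sets are used in \cite{Crauel2001}, where their existence is a hypothesis.
A different reduction to countably many attracted sets, which determines the minimal
attractor and is not needed here, is due to Crauel and Scheutzow \cite{CS2017}.
What we add is the frozen realization and Lemma \ref{test_sets}.

In Section \ref{notation_section} we recall the setting. Section
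\ref{pullback_section} contains the entire proof and relies on none of the results
quoted above. Section \ref{incomplete_section}, which is not part of the proof,
shows that the argument still applies in cases where no common nullset exists.

\section{Notation and preliminaries}
\label{notation_section}

The setting is that of \cite{SV2018}. Let $(X,d)$ be a Polish space, that is, a
complete separable metric space. Let $(\theta_t)_{t\in\mathbb{R}}$ be a jointly
measurable group of measure preserving maps of a probability space
$(\Omega,\mathcal{F},\mathbb{P})$. A \emph{random dynamical system (RDS)} is a
jointly measurable map $\varphi:[0,\infty)\times\Omega\times X\to X$ which is
continuous in its last variable and satisfies
\begin{align*}
  \varphi_0(\omega,x)=x, \qquad
  \varphi_{s+t}(\omega,x)=\varphi_t(\theta_s\omega,\varphi_s(\omega,x)).
\end{align*}
We abbreviate the pullback maps by
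\begin{align*}
  \psi^\omega_t(x):=\varphi_t(\theta_{-t}\omega,x).
\end{align*}
The RDS is \emph{pullback continuous} if $t\mapsto\psi_t^\omega(x)$ is continuous on
$[0,\infty)$ for all $\omega$ and $x$. Joint continuity in $(t,x)$ is not assumed.

\begin{definition}
  A \emph{random compact set} is a family of non-empty sets $A(\omega)\subset X$,
  almost all of them compact, such that $\omega\mapsto d(x,A(\omega))$ is measurable
  for every $x\in X$. We say that $B\subset X$ is \emph{attracted at $\omega$} if
  $A(\omega)$ is compact and
  \begin{align*}
    \lim_{t\to\infty}\,\sup_{x\in B} d\big(\psi_t^\omega(x),A(\omega)\big)=0.
  \end{align*}
\end{definition}

\begin{definition}
  A random compact set $A$ is a \emph{pullback attractor} if
  \begin{enumerate}
    \item[(i)] for each $t\geq 0$, we have
      $\varphi_t(\omega,A(\omega))=A(\theta_t\omega)$ for almost every $\omega$,
    \item[(ii)] each compact set $B\subset X$ is attracted at almost every $\omega$.
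  \end{enumerate}
  The nullsets may depend on $t$ and on $B$.
\end{definition}

Since $\theta_{-n}$ preserves $\mathbb{P}$, property (i) implies that almost surely
\begin{align}
  \label{invariance}
  A(\omega)=\psi_n^\omega\big(A(\theta_{-n}\omega)\big)
  \qquad\text{for all } n\in\mathbb{N}.
\end{align}
A \emph{continuum} is a non-empty compact connected subset of $X$, possibly a single
point.

\section{Pullback attractor}
\label{pullback_section}

We begin with the lemma which provides the test sets. It involves neither dynamics
nor probability.

\begin{lemma}
  \label{test_sets}
  Let $X$ be connected and let $K\subset X$ be a compact set such that the continua
  meeting $K$ have dense union. Then there is a countable family $\mathcal{L}$ of
  compact sets, with $K\in\mathcal{L}$, such that every function $\chi:X\to\{0,1\}$
  whose restriction to each $L\in\mathcal{L}$ is continuous is constant on $K$.
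\end{lemma}

\begin{proof}
  Call a partition $K=C_0\cup C_1$ into two non-empty compact sets a
  \emph{splitting}. There are at most countably many splittings, because $C_0$ is
  compact and open in $K$ and hence is a finite union of members of a fixed
  countable base of $K$.

  Given a splitting, let $Y_i$ be the closure of the union of all continua meeting
  $C_i$. The closed sets $Y_0\supset C_0$ and $Y_1\supset C_1$ are non-empty and
  cover the connected space $X$, so they share a point $z$. Thus, for $i=0,1$, we
  can choose continua $\Gamma_{i,k}$ meeting $C_i$ and points
  $x_{i,k}\in\Gamma_{i,k}$ with $x_{i,k}\to z$ as $k\to\infty$. Let $\mathcal{L}$
  consist of $K$ and, for each splitting, the continua $\Gamma_{i,k}$ and the compact
  set
  \begin{align*}
    S:=\{z\}\cup\{x_{i,k}: i\in\{0,1\},\ k\in\mathbb{N}\}.
  \end{align*}

  If a function $\chi$ as in the statement were not constant on $K$, then the sets
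  $C_i=\{x\in K:\chi(x)=i\}$ would form a splitting. Consider the sets chosen for
  this splitting. As $\Gamma_{i,k}$ is connected and meets $C_i$, we have
  $\chi(x_{i,k})=i$. Continuity on $S$ now gives both $\chi(z)=0$ and $\chi(z)=1$,
  which is impossible.
\end{proof}

The second lemma is the standard tightness property
\cite[Proposition 2.15]{Crauel2002}. For completeness we include its proof, which is
Ulam's classical argument.

\begin{lemma}
  \label{tightness}
  For every random compact set $A$ and every $\delta>0$ there is a compact set
  $K\subset X$ with $\mathbb{P}(A\subset K)\geq 1-\delta$.
\end{lemma}

\begin{proof}
  Let $(x_j)$ be a dense sequence in $X$. If $F$ is closed, then $\{A\subset F\}$ is
  an event, since it equals $\{d(x_j,F)\leq d(x_j,A)\text{ for all }j\}$. For
  $k\in\mathbb{N}$, let $F_k$ be the union of the closed balls of radius $1/k$ around
  $x_1,\dots,x_{m_k}$. As $A$ is almost surely compact, we can take $m_k$ so large
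  that $\mathbb{P}(A\not\subset F_k)\leq 2^{-k}\delta$. Then $K:=\bigcap_{k\geq1}F_k$
  satisfies the estimate. It is closed and totally bounded, hence compact.
\end{proof}

\begin{theorem}[Scheutzow and Vorkastner]
  \label{main_theorem}
  A pullback attractor $A$ of a pullback continuous RDS on a connected Polish space
  $X$ is almost surely connected.
\end{theorem}

\begin{proof}
  \emph{Step 1: One realization provides the continua.}
  Let $D\subset X$ be countable and dense, and fix an $\omega_0$ at which each point
  of $D$ is attracted. For $x\in D$, the set
  \begin{align*}
    \Gamma_x:=\overline{\{\psi_t^{\omega_0}(x):t\geq0\}}
  \end{align*}
  contains $x$ and is connected by pullback continuity. Every sequence
  $\psi^{\omega_0}_{t_k}(x)$ has a convergent subsequence. Indeed, if $(t_k)$ has a
  bounded subsequence, this follows from pullback continuity, and if $t_k\to\infty$,
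  then attraction gives a subsequence converging to a point of the compact set
  $A(\omega_0)$. Hence $\Gamma_x$ is a continuum which meets $A(\omega_0)$.
  Consequently, Lemma \ref{test_sets} applies to every compact set
  $K\supset A(\omega_0)$.

  \emph{Step 2: An event of large probability.}
  Let $\delta>0$. Take $K$ from Lemma \ref{tightness}, replace it by
  $K\cup A(\omega_0)$, and take $\mathcal{L}$ from Lemma \ref{test_sets}. Both $K$
  and $\mathcal{L}$ are deterministic. Each of the events
  $\{A(\theta_{-n}\omega)\subset K\}$, $n\in\mathbb{N}$, has probability at least
  $1-\delta$, and hence so does the event that infinitely many of them occur. By
  \eqref{invariance} and since $\mathcal{L}$ is countable, there is an event of
  probability at least $1-\delta$ on which
  \begin{itemize}
    \item[(a)] every $L\in\mathcal{L}$ is attracted at $\omega$,
    \item[(b)] $A(\omega)\subset\psi_n^\omega(K)$ for infinitely many
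      $n\in\mathbb{N}$.
  \end{itemize}
  As $\delta$ is arbitrary, it remains to show that (a) and (b) imply that
  $A(\omega)$ is connected.

  \emph{Step 3: Connectedness.}
  Fix such an $\omega$ and let $U_0,U_1$ be disjoint open sets covering $A(\omega)$.
  We have to show that one of them contains $A(\omega)$. Define $\chi:X\to\{0,1\}$ by
  \begin{align*}
    \chi(x):=\limsup_{t\to\infty}\mathbf{1}_{U_1}\big(\psi_t^\omega(x)\big).
  \end{align*}
  Let $L\in\mathcal{L}$. By (a) and compactness of $A(\omega)$, there is a time $T_L$
  such that $\psi_t^\omega(L)\subset U_0\cup U_1$ for all $t\geq T_L$. By pullback
  continuity, a trajectory starting in $L$ cannot switch between $U_0$ and $U_1$
  after time $T_L$. Therefore
  \begin{align}
    \label{side}
    \chi(x)=\mathbf{1}_{U_1}\big(\psi_t^\omega(x)\big)
    \qquad\text{for all } x\in L \text{ and } t\geq T_L.
  \end{align}
  Since $\mathbf{1}_{U_1}$ is continuous on $U_0\cup U_1$, the restriction of $\chi$
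  to $L$ is continuous. By Lemma \ref{test_sets}, $\chi$ has a constant value $i$ on
  $K$. Now \eqref{side} with $L=K$ yields $\psi_t^\omega(K)\subset U_i$ for all
  $t\geq T_K$, and (b) gives $A(\omega)\subset U_i$.
\end{proof}

\section{Incomplete state spaces}
\label{incomplete_section}

One may ask whether a common nullset for all compact sets is implicit in the argument
above. It is not. Completeness of $X$ entered only through Lemma \ref{tightness}, so
the same proof works on any connected separable metric space, provided that $A$
satisfies the conclusion of that lemma. In this generality a common nullset need not
exist.

\begin{example}
  Let $B\subset[0,1]$ be a Bernstein set, that is, both $B$ and its complement meet
  every uncountable closed subset of $[0,1]$ (see \cite[Chapter 5]{Oxtoby1980}). Then
  compact subsets of $B$ are countable, and $B$ has outer Lebesgue measure one. Equip
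  $\Omega:=B$ with the trace of Lebesgue measure and let $\theta_t:=\mathrm{id}$. On
  the path-connected space $X:=\{re^{\mathrm{i}b}:r\in[0,1],\,b\in B\}\subset
  \mathbb{C}$ consider the pullback continuous RDS and the invariant set
  \begin{align*}
    \varphi_t(\omega,re^{\mathrm{i}b}):=e^{-t|b-\omega|}\,re^{\mathrm{i}b},
    \qquad A(\omega):=\{0\}.
  \end{align*}
  If $L\subset X$ is compact, then the angles of the points of $L\setminus\{0\}$ form
  a $\sigma$-compact, hence countable, subset of $B$. For $\omega$ outside this
  nullset, $|\varphi_t(\omega,\cdot)|$ decreases to zero on $L$, and it does so
  uniformly by Dini's theorem. Thus $A$ is a pullback attractor to which the proof of
  Theorem \ref{main_theorem} applies. However, there is no $\omega$ at which all
  compact sets are attracted, because $\varphi_t(\omega,\cdot)$ fixes the point
  $e^{\mathrm{i}\omega}$.
\end{example}

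\begin{thebibliography}{9}

\bibitem{Crauel2001}
H.~Crauel.
Random point attractors versus random set attractors.
\emph{J. London Math. Soc. (2)}, 63:413--427, 2001.

\bibitem{Crauel2002}
H.~Crauel.
\emph{Random Probability Measures on Polish Spaces}, volume 11 of
\emph{Stochastics Monographs}. Taylor \& Francis, London, 2002.

\bibitem{Crauel1994}
H.~Crauel and F.~Flandoli.
Attractors for random dynamical systems.
\emph{Probab. Theory Related Fields}, 100:365--393, 1994.

\bibitem{CS2017}
H.~Crauel and M.~Scheutzow.
Minimal random attractors.
arXiv:1712.08692, 2017.

\bibitem{Gobbino1997}
M.~Gobbino and M.~Sardella.
On the connectedness of attractors for dynamical systems.
\emph{J. Differential Equations}, 133:1--14, 1997.

\bibitem{Oxtoby1980}
J.~C. Oxtoby.
\emph{Measure and Category}. Springer, New York, second edition, 1980.

\bibitem{SV2018}
M.~Scheutzow and I.~Vorkastner.
Connectedness of random set attractors.
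\emph{Rend. Lincei Mat. Appl.}, 29:607--617, 2018.
Statement numbers refer to arXiv:1709.07293.

\end{thebibliography}

\end{document}
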